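\documentclass[oneside]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Wr}{\operatorname{Wr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\fp}{\operatorname{f.p.}\!\int}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Nz}{\mathbb{N}_0}
\newcommand{\Zm}{\mathbb{Z}_-}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ep}{\epsilon}
\newcommand{\cV}{\mathcal{V}}

\title{Classification of exceptional orthogonal polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

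\begin{abstract}
We complete the classification of exceptional orthogonal polynomials. Exceptional Jacobi and Laguerre operators with arbitrary complex parameters are classified by the zeros of four entire functions, together with finitely many continuous parameters when both Jacobi parameters are integers. Each operator is given by a single Wronskian. For a real operator, the number of non-positive formal norms equals a weighted count of the singularities of the weight. This proves the regularity criterion announced by Garc\'ia-Ferrero, G\'omez-Ullate and Milson, as well as a conjecture of Dur\'an, and it gives an explicit list of the operators with a positive weight. With the known Hermite families, the list contains every system of exceptional polynomials that is an orthogonal basis for some positive measure on the line.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

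\section{Introduction}

The Hermite, Laguerre and Jacobi families are the only systems of orthogonal polynomials, one for each degree, that are eigenfunctions of a second order differential operator \cite{Bo}. If finitely many degrees are allowed to be absent, one obtains the \emph{exceptional orthogonal polynomials} \cite{GKM}. These are constructed by Darboux transformations \cite{Qu,OS}, and their weights are classical weights divided by the square of a polynomial $\tau$. Large Laguerre and Jacobi families, indexed by two partitions, are described in \cite{Du14,Du17,BK,Bon}.

A classification has to list the operators and then decide which of them are \emph{regular}, that is, have a positive integrable weight. Every exceptional operator is a Darboux transform of a classical one \cite{GGM19}. In the Hermite case both steps have been carried out \cite{Ob,GGM14}, the second by means of the theorem of Krein and Adler \cite{Kr,Ad}. Jacobi operators with generic parameters are treated in \cite{BC}. Garc\'ia-Ferrero, G\'omez-Ullate and Milson \cite{GGM24} classified the Jacobi operators for all real parameters, using spectral diagrams in six degeneracy classes. They also announced, without proof, that regularity is equivalent to positivity of the formal norms. Their paper does not treat Laguerre operators.

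Regularity has been studied for particular constructions. It was characterized for two-partition Laguerre families in \cite{Du14,DP}, and further Laguerre families with integer parameter appear in \cite{Du21a}. For two-partition Jacobi families, Dur\'an \cite{Du17} showed that a sign condition is necessary. He conjectured that it is sufficient and proved this under an additional hypothesis. Related questions for families with continuous parameters are considered in \cite{Du21b,GQ}. Real zeros of Wronskians of bound states were counted in \cite{GG} under a non-degeneracy assumption.

\medskip\noindent\textbf{Main results:}
\begin{itemize}
\item[(1)] One notion of spectral diagram classifies the exceptional Jacobi and Laguerre operators for all complex parameters. For real Jacobi operators this recovers the main theorem of \cite{GGM24} in different coordinates.
\item[(2)] Each of these operators is given by a Wronskian of classical quasi-rational eigenfunctions with distinct eigenvalues. Confluent transformations and integral formulas are never needed.
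\item[(3)] The number of non-positive norms is an explicit weighted count of the zeros of $\tau$ in the interval, plus endpoint terms. The criterion announced in \cite{GGM24} and the conjecture of \cite{Du17} follow.
\item[(4)] The regular operators are singled out by an explicit condition on the diagram, or on the signs of the continuous parameters.
\item[(5)] Apart from the known Hermite systems there are no other exceptional orthogonal polynomials, whatever the positive measure.
\end{itemize}
\medskip

The four types of eigenfunctions, and the description of a Darboux transformation as a change of one label, are taken from \cite{GGM24}. Here the labels are replaced by orders of zeros of connection coefficients. The space of functions used for (3) is the analogue of the quasi-invariants of Haese-Hill, Halln\"as and Veselov \cite{HHV}. That real poles contribute negative squares was shown for finite-gap operators by Grinevich and Novikov \cite{GN}.

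Section~\ref{sec:pre} contains the definitions and the statements, and Section~\ref{sec:ex} some examples. Darboux transformations and their effect on diagrams are studied in Sections~\ref{sec:RDT} and~\ref{sec:flips}. The theorems are proved in Sections~\ref{sec:class}--\ref{sec:measure}.

\section{Preliminaries and main results}\label{sec:pre}

\subsection{Base notation and definitions}
Write $\Zm=\{-1,-2,\dots\}$ and $\rho_\pm=(\al\pm\be+1)/2$. We treat two cases in parallel:
\[
\renewcommand{\arraystretch}{1.6}
\begin{array}{c|c|c}
 & \text{Jacobi} & \text{Laguerre}\\ \hline
J,\ p,\ x & (-1,1),\quad 1-x^2,\quad -\cos\theta & (0,\infty),\quad x,\quad \theta^2/4\\
\omega & (1-x)^{\al/2+1/4}(1+x)^{\be/2+1/4} & x^{\be/2+1/4}e^{-x/2}\\
V_0 & \frac{\al^2-1/4}{2(1-x)}+\frac{\be^2-1/4}{2(1+x)} & \frac x4+\frac{\be^2-1/4}{4x}+\frac\al2\\
E_k^\pm\ (k\in\Z) & (k+\rho_\pm)^2 & k+\rho_\pm
\end{array}
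\]
Let $\partial=d/d\theta=\sqrt p\,D_x$. Wronskians are taken with respect to $\theta$, so that $\Wr(f,g)=f\partial g-g\partial f$, and a prime denotes $D_x$. For a monic $\tau\in\C[x]$ that is non-zero at the finite endpoints of $J$, set
\[
H=H(\tau;\al,\be)=-\partial^2+V,\qquad V=V_0-2\partial^2\log\tau .
\]
The operator is \emph{classical} if $\tau=1$. In the Jacobi case, $\omega^{-1}H\omega-\rho_+^2$ is the operator $T_{\rm rg}(\tau;\al,\be)$ of \cite{GGM24}.

The parameters are complex. We assume $\al,\be\notin\Zm$, which loses nothing because only their squares occur in the Jacobi operator. In the Laguerre case $\al$ is just a spectral shift, kept to make the formulas uniform. \emph{The conditions $\al\notin\Zm$, $\al\in\Nz$, $\al>-1$ and the term $\kappa(\al)$ below concern the Jacobi case only.} As in \cite{GGM24}, \emph{class D} is the Jacobi case with $\al,\be\in\Nz$.

\begin{definition}
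A \emph{seed} of $H$ at the energy $E$ is a non-zero solution of $H\phi=E\phi$ with $\phi'/\phi$ rational. The corresponding \emph{rational Darboux transformation} (RDT) is $H\mapsto\hat H=H-2\partial^2\log\phi$. We call $H$ \emph{exceptional} if a finite chain of RDTs joins it to a classical operator.
\end{definition}

This agrees with the usual definition by the following result, applied with leading coefficient $p$.

\begin{thm}[{\cite[Theorems 1.2 and 3.10]{GGM19}}]\label{thm:boch}
A second order operator with rational coefficients that has eigenpolynomials of all but finitely many degrees is joined, by a gauge transformation and finitely many RDTs, to an operator $a_2D_x^2+a_1D_x+a_0$ with polynomial coefficients, $\deg a_j\le j$.
\end{thm}

A solution of $H\psi=E\psi$ of the form $\psi=\omega P/\tau$, with $P$ a non-zero polynomial, is a \emph{polynomial eigenfunction}, and $P$ is an \emph{exceptional polynomial}. The set of these $E$ is denoted by $\sigma(H)$. We call $H$ \emph{real} if $\al,\be,\tau$ are real. It is \emph{regular} if, in addition, $\al,\be>-1$ and $\tau$ has no zeros in $J$. The \emph{weight} is $W=\omega^2/(\sqrt p\,\tau^2)$, so that $\psi^2d\theta=P^2W\,dx$.

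\subsection{Generalized orthogonality}
Let $H$ be exceptional. We shall see that all solutions of $Hy=Ey$ are meromorphic at each zero $z$ of $\tau$, and that the multiplicity of $z$ is $m_z(m_z+1)/2$ for an integer $m_z\ge1$. If $H$ is real, put
\begin{equation}\label{eq:kappa}
\kappa(H)=\kappa(\al)+\kappa(\be)+\sum_{z\in J,\ \tau(z)=0}\lceil m_z/2\rceil,\qquad
\kappa(b)=\#\{j\in\Nz: 2j+b+1<0\}.
\end{equation}
Thus $H$ is regular if and only if $\kappa(H)=0$.

The \emph{formal norm} of a real polynomial eigenfunction with eigenvalue $E$ is
\[
\nu(E)=\fp_J\psi^2\,d\theta .
\]
Here f.p.\ denotes Hadamard's finite part: remove the $\varepsilon$-neighbourhoods, in $\theta$, of the finite endpoints and of the zeros of $\tau$, and take the constant term of the integral as $\varepsilon\to0$. No logarithms occur (Section~\ref{sec:index}). The sign of $\nu(E)$ does not depend on the normalization of $\psi$. The finite part annihilates the exact derivatives that define the formal norms in \cite[Proposition 2.11]{GGM24}, so the two notions agree.

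\subsection{The spectral diagram}
Let $t$ be the $\theta$-distance to a finite endpoint. Let $b=\be$ at the left endpoint and $b=\al$ at $x=1$. Then $V-E=(b^2-\frac14)t^{-2}+\sum_{j\ge0}q_jt^{2j}$, and there is a Frobenius solution
\[
y_b=t^{b+1/2}\sum_{k\ge0}c_kt^{2k},\qquad c_0=\frac{2^{-b}}{\Gamma(b+1)},\qquad 4k(k+b)c_k=\sum_{j<k}q_jc_{k-1-j}.
\]
It is entire in $E$. Like a Bessel function, it is also entire in $b$ when the $q_j$ are held fixed. Since $E$ enters only through the term $-E$ in $q_0$, the recursion gives
\begin{equation}\label{eq:ell}
y_{-b}=(-1)^b\ell(E)\,y_b\qquad(b\in\Nz),
\end{equation}
where $\ell$ is a monic polynomial of degree $b$.

At the left endpoint we write $u_L,v_L,\ell_L$ for $y_\be,y_{-\be},\ell$. At $x=1$ in the Jacobi case we write $u_R,v_R,\ell_R$ for $y_\al,y_{-\al},\ell$. In the Laguerre case, $u_R$ and $v_R$ are the solutions determined by their behaviour at infinity,
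\[
u_R\sim x^{E-\al/2-1/4}e^{-x/2}\quad(|\arg x|\le\pi),\qquad
v_R\sim x^{-E+\al/2-1/4}e^{x/2}\quad(0\le\arg x\le2\pi).
\]
They are independent and entire in $E$; see \cite[Chapter 7]{Ol}.

\begin{definition}
The \emph{spectral diagram} of an exceptional $H$ is the quadruple of functions $d_j(E)=\ord_E\Delta_j$, where
\[
\Delta_1=\Wr(u_R,u_L),\quad \Delta_2=\Wr(v_R,v_L),\quad \Delta_3=\Wr(v_R,u_L),\quad \Delta_4=\Wr(u_R,v_L).
\]
\end{definition}

We shall see that $\sigma(H)$ is the set of zeros of $\Delta_1$. For $E\in\sigma(H)$ define the \emph{connection ratio} $\gamma(E)\ne0$ by $u_L=\gamma(E)u_R$. In the Jacobi case,
\[
\gamma(E)=\frac{\Gamma(\al+1)\,P(1)\,\tau(-1)}{\Gamma(\be+1)\,P(-1)\,\tau(1)} .
\]

The sequences $(E_k^+)$ and $(E_k^-)$ will be called the two \emph{rows}. Put
\begin{align*}
e_1(E)&=\#\{k\ge0:E_k^+=E\},& e_2(E)&=\#\{k<0:E_k^+=E\},\\
e_4(E)&=\#\{k\ge0:E_k^-=E\},& e_3(E)&=\#\{k<0:E_k^-=E\}.
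\end{align*}

\begin{definition}
An \emph{abstract diagram} for $(\al,\be)$ is a quadruple $d$ of functions $d_j:\C\to\Nz$ such that
\begin{itemize}
\item[(S1)] $d_1+d_2=e_1+e_2$ and $d_3+d_4=e_3+e_4$;
\item[(S2)] each $d_j-e_j$ has finite support and sum zero;
\item[(S3)] $d_1\le d_4$ if $\be\in\Nz$, and $d_1\le d_3$ if $\al\in\Nz$.
\end{itemize}
In class D, a \emph{system of ratios} for $d$ is a function $\gamma:\{E:d_1(E)>0\}\to\C\setminus\{0\}$ such that, for all sufficiently large $k$,
\begin{equation}\label{eq:tail}
\gamma(E_k^+)=(-1)^k\prod_E\,(E_k^+-E)^{(d_3(E)-d_4(E))/2}.
\end{equation}
The product is finite and positive.
\end{definition}

For generic parameters an abstract diagram is a pair of Maya diagrams of charge zero, that is, a pair of partitions.

\subsection{The main results}

\begin{thm}\label{thm:class}
Fix $\al,\be$. Outside class D, the spectral diagram gives a bijection between the exceptional operators $H(\tau;\al,\be)$ and the abstract diagrams. In class D, the map $H\mapsto(d,\gamma)$ is a bijection onto the abstract diagrams equipped with a system of ratios.
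\end{thm}

\begin{thm}\label{thm:wr}
Every exceptional Jacobi or Laguerre operator has the form
\[
H=H(1;a,b)-2\partial^2\log\Wr(\phi_1,\dots,\phi_r),
\]
where $\phi_1,\dots,\phi_r$ are seeds of a classical operator $H(1;a,b)$ at pairwise distinct energies.
\end{thm}

\begin{thm}\label{thm:index}
For every real exceptional Jacobi or Laguerre operator,
\[
\#\{E\in\sigma(H):\nu(E)\le0\}=\kappa(H).
\]
In particular, $H$ is regular if and only if all its formal norms are positive. In that case its exceptional polynomials form an orthogonal basis of $L^2(J,W\,dx)$.
\end{thm}

The last two sentences contain the criterion and the completeness statement announced in \cite[Theorem 2.13]{GGM24}. The further assertion made there, that the norms never vanish, has to be dropped; see Section~\ref{sec:zero}. If $\al,\be>-1$ and the zeros of $\tau$ in $J$ are simple, then $\kappa(H)$ is just their number.

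The signs of the norms can be read from the diagram. For $j=1,4$ and real $E$, let $N_j(E)=\sum_{E'<E}d_j(E')$.

\begin{thm}\label{thm:reg}
Let $\al,\be$ be real. In the Jacobi case outside class D assume $\be\notin\Z$, as the reflection $x\mapsto-x$ permits.
\begin{itemize}
\item[(i)] Outside class D, every exceptional $H(\tau;\al,\be)$ is real. For $E\in\sigma(H)$, we have $\nu(E)=0$ if $d_1(E)=2$, and
\[
\sgn\nu(E)=(-1)^{N_1(E)+N_4(E)+\lceil\be\rceil}\quad\text{if } d_1(E)=1 .
\]
The operator is regular if and only if $d_1\le1$ and the sum of $d_4$ over $[E,E')$ is odd for any two consecutive elements $E<E'$ of $\sigma(H)$.
\item[(ii)] In class D, the operator is real if and only if $\gamma$ is real, and then
\[
\sgn\nu(E)=(-1)^{N_1(E)}\sgn\gamma(E).
\]
It is regular if and only if the ratios $\gamma(E)$ are real and alternate in sign, the lowest being positive. Every abstract diagram is the diagram of a regular operator.
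\end{itemize}
\end{thm}

\begin{cor}[Dur\'an's conjecture \cite{Du17}]\label{cor:duran}
Let $a,b$ be real with $a,b,a+b\notin\Zm$. Let $F_1,F_2$ be sets of $k_1,k_2$ positive integers, and let
\[
\Omega_F=(1+x)^{k_2(b+k_1)}\Wr_x\big[P_f^{(a,b)}\ (f\in F_1);\ (1+x)^{-b}P_f^{(a,-b)}\ (f\in F_2)\big].
\]
Exclude the degenerate cases in which $\Omega_F\equiv0$, or $b\in\{0,\dots,f\}$ for some $f\in F_2$. Then
\begin{multline*}
\prod_{f\in F_1}(n-f)(n+f+a+b+1)\prod_{f\in F_2}(n+b-f)(n+f+a+1)\\
\times\frac{\Gamma(n+a+1)\Gamma(n+b+1)}{(2n+a+b+1)\Gamma(n+a+b+1)}\ \ge 0
\end{multline*}
for all $n\in\Nz$ if and only if $a+k_1+k_2>-1$, $b+k_1-k_2>-1$ and $\Omega_F$ has no zeros in $[-1,1]$.
\end{cor}

The last theorem shows that nothing is lost by considering only the weights $W$. Its assumption on common zeros is harmless, since a common factor can be absorbed into the measure.

\begin{thm}\label{thm:measure}
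Let $P_n$, $n\in I$, be real polynomials without a common zero, where $\deg P_n=n$ and $\Nz\setminus I$ is finite. Suppose that they are eigenfunctions of a second order operator with real rational coefficients, and that they form an orthogonal basis of $L^2(\mu)$ for a positive Borel measure $\mu$ on $\R$. Then, after a real affine change of variable, there is a rational function $g$ such that the $gP_n$ are the exceptional polynomials of a regular Hermite, Laguerre or Jacobi operator, and $\mu$ is $g^2$ times its weight.
\end{thm}

In the Hermite case, $\tau$ is a Wronskian of Hermite polynomials whose degrees satisfy the Krein--Adler condition \cite{Ob,GGM14}. The other regular operators are listed by Theorems~\ref{thm:class} and~\ref{thm:reg}.

\section{Some examples}\label{sec:ex}

\subsection{A Laguerre family}
Let $\be>-1$, $\be\neq1$. The Wronskian of $L_1^{(\be-2)}(x)$ and $e^xL_1^{(\be-2)}(-x)$ gives $\tau=x^2+1-\be^2$. The functions $d_1$ and $d_4$ are the indicators of the points $E_k^+$ and $E_k^-$, respectively, with $k\in\{-1,1,2,\dots\}$. For $k\ge1$ we find $N_1(E_k^+)=k$ and $N_4(E_k^+)=k+\lceil\be\rceil$, so these norms are positive. At the lowest eigenvalue $N_1=0$, while $N_4=\lceil\be\rceil$ if $\be<1$ and $N_4=\lceil\be\rceil-1$ if $\be>1$. So one norm is negative exactly when $\tau$ has a positive zero. For $\be=0$ the weight is $e^{-x}/(1+x^2)^2$, and the spectrum lacks a single level.

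\subsection{A family in class D}
For $c\neq\pm2$ and $\tau=x^2+cx+1$, the function $(1-x^2)^{-3/4}\tau$ is a seed of $H(1;2,2)$ at $E=1/4$. The RDT produces $H(\tau;1,1)$, which is the example obtained by a confluent transformation in \cite[Section 5]{GGM24}. Its lowest eigenfunction is $\omega/\tau$, with $\gamma=(2-c)/(2+c)$. For real $c$ all the other norms are positive. Accordingly, $\tau$ has no zero in $J$ if $|c|<2$, and one zero if $|c|>2$.

\subsection{A vanishing norm}\label{sec:zero}
Apply the seed $\cos n\theta$, $n\ge1$, to $H(1;\frac12,\frac12)=-\partial^2$. The result has $\al=\be=-\frac12$, and $\tau$ is the monic Chebyshev polynomial of degree $n$. The eigenvalues are $k^2$, $k\ge1$, and $\nu(k^2)$ has the sign of $k-n$. In particular $\nu(n^2)=\fp_0^\pi\sec^2n\theta\,d\theta=0$. The $n$ non-positive norms match the $n$ zeros of $\tau$.

\section{Rational Darboux transformations}\label{sec:RDT}

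\subsection{Seeds}
We say that $H$ has \emph{trivial monodromy} if, for every $E$, all solutions of $Hy=Ey$ are meromorphic at the zeros of $\tau$. Let $z$ be such a zero and $t=\theta-\theta(z)$. By \cite[Proposition 3.3]{DG}, the condition at $z$ holds if and only if
\begin{equation}\label{eq:DG}
V=m(m+1)t^{-2}+(\text{even polynomial in }t)+O(t^{2m+1})
\end{equation}
for an integer $m=m_z$. The multiplicity of $z$ is then $m(m+1)/2$. By the Frobenius recursion, all solutions lie in the space of meromorphic germs
\[
Q_z=\{t^{-m}h(t^2)+O(t^{m+1}):h\text{ a polynomial}\}.
\]

At a finite endpoint, let $M$ denote the continuation $t\mapsto e^{i\pi}t$ followed by division by $e^{i\pi(b+1/2)}$. Taking Wronskians in $t$, we have for every solution $y$
\begin{equation}\label{eq:M}
\Wr(y_b,y_{-b})=-\tfrac2\pi\sin\pi b,\qquad My=y+\pi i\,e^{-i\pi b}\,\Wr(y_b,y)\,y_{-b}.
\end{equation}
For $b\notin\Z$ the second identity is checked on the basis $y_{\pm b}$. It extends to integer $b$ by continuity, with the $q_j$ held fixed. Hence, if $b\notin\Z$, the eigenlines of $M$ are those of $y_b$ and $y_{-b}$. If $b\in\Nz$, then $y_b$ spans the only eigenline when $\ell(E)\ne0$, and $M$ is the identity when $\ell(E)=0$.

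For a seed $\phi$, let $\ep_L=1$ if $\phi$ is a multiple of $u_L$, and $\ep_L=0$ otherwise. Define $\ep_R$ in the same way. The seed and its RDT have \emph{type} $1,2,3,4$ according as
\[
(\ep_L,\ep_R)=(1,1),\ (0,0),\ (1,0),\ (0,1).
\]
Types $1,2$ are \emph{opposite}, as are types $3,4$. Let $\omega_\phi$ be obtained from $\omega$ as follows. If $\ep_L=0$, change the sign of $\be$. If $\ep_R=0$, change the sign of $\al$ (Jacobi) or of the exponent of $e^{-x/2}$ (Laguerre).

\begin{lem}\label{lem:seed}
Let $H$ have trivial monodromy. A non-zero solution $\phi$ is a seed if and only if it is an eigenvector of $M$ at each finite endpoint and, in the Laguerre case, a multiple of $u_R$ or $v_R$. Up to a constant factor, every seed has the form
\begin{equation}\label{eq:seed}
\phi=\omega_\phi\,\hat\tau/\tau,
\end{equation}
where $\hat\tau$ is a monic polynomial that is non-zero at the finite endpoints.
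\end{lem}

\begin{proof}
Under the stated conditions $w=\phi'/\phi$ is single valued and meromorphic on the Riemann sphere, hence rational. Conversely, a seed is an eigenvector of every local monodromy. The Riccati equation $p(w'+w^2)+\frac12p'w=V-E$ shows that $w$ has only simple poles, and that it tends to $0$ (Jacobi) or $\mp\frac12$ (Laguerre) at infinity. In the Laguerre case $\phi$ therefore decays on a half-axis, and is a multiple of $u_R$ or $v_R$. The exponents at the endpoints give the factor $\omega_\phi$. At a zero of $\tau$ the order of $\phi$ is $-m_z$ or $m_z+1$, so $\tau\phi/\omega_\phi$ is a polynomial.
\end{proof}

Since $\al,\be\notin\Zm$, the polynomial eigenfunctions are exactly the seeds of type 1. So $\sigma(H)$ is the zero set of $\Delta_1$.

\subsection{Transformation laws}

\begin{lem}\label{lem:laws}
Let $H(\tau;\al,\be)$ have trivial monodromy, and let $\phi$ be a seed at $E_0$. Then
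\[
\hat H=H(\hat\tau;\ \al+2\ep_R-1,\ \be+2\ep_L-1),
\]
and $\hat H$ has trivial monodromy. With $A=\partial-\partial\phi/\phi$ and $\delta=E_0-E$, solutions at the energy $E$ satisfy $\Wr(Af,Ag)=-\delta\Wr(f,g)$ and
\[
Au_L=\delta^{\ep_L}\hat u_L,\qquad Av_L=\delta^{1-\ep_L}\hat v_L,\qquad
Au_R=-\delta^{\ep_R}\hat u_R,\qquad Av_R=\pm\delta^{1-\ep_R}\hat v_R .
\]
\end{lem}

\begin{proof}
The form of $\hat H$ follows by differentiating \eqref{eq:seed}. The new parameters are not in $\Zm$, because $\ell=1$ when $b=0$, which forces $\ep=1$. For $E\ne E_0$ the operator $A$ maps the solutions of $H$ bijectively onto those of $\hat H$, so the latter are meromorphic. For $E=E_0$ the monodromy is trivial by continuity, and the singularities are regular. The Wronskian identity follows from $\partial(Af)=-(\partial\phi/\phi)Af+\delta f$.

Consider a finite endpoint, and take all derivatives in $t$. If $\ep=1$, then $Ay_b=\Wr(\phi,y_b)/\phi$ is $t^{b+3/2}$ times an even series. Its leading coefficient is $\delta c_0/(2b+2)$, because the derivative of $\Wr(\phi,y_b)$ is $\delta\phi y_b$. If $\ep=0$, then $\phi$ is $t^{1/2-b}$ times an even series. So $Ay_b$ is $t^{b-1/2}$ times an even series with leading coefficient $2bc_0$. In both cases $Ay_b=\delta^\ep\hat y_{\hat b}$, where $\hat b=b+2\ep-1$.

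Next, $\hat MA=AM$. Indeed, continuation reverses the sign of $A$, and the normalizing factors of $M$ and $\hat M$ differ by a sign. Inserting \eqref{eq:M} and the Wronskian identity gives $Ay_{-b}=\delta^{1-\ep}\hat y_{-\hat b}$. At $x=1$ we have $d/dt=-\partial$, which accounts for the signs. At $x=\infty$ the formulas follow by comparing leading terms.
\end{proof}

Thus exceptional operators have trivial monodromy, and RDTs preserve the class of exceptional operators. Three further facts will be used freely.
\begin{itemize}
\item $1/\phi$ is a seed of $\hat H$ of the opposite type, and its RDT returns to $H$.
\item For $E\ne E_0$, the map $A$ is a bijection between the seeds of $H$ and of $\hat H$ at $E$. It preserves types, by Lemma~\ref{lem:laws}.
\item Successive RDTs coming from seeds $\phi_1,\dots,\phi_r$ of $H$ at distinct energies produce $H-2\partial^2\log\Wr(\phi_1,\dots,\phi_r)$, by Crum's formula \cite{Cr}. Hence two consecutive RDTs at distinct energies can be interchanged without altering their types.
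\end{itemize}

Lemma~\ref{lem:laws} gives
\begin{equation}\label{eq:Delta}
\begin{aligned}
\hat\Delta_1&=\delta^{1-\ep_L-\ep_R}\Delta_1,&\qquad \hat\Delta_2&=\pm\delta^{\ep_L+\ep_R-1}\Delta_2,\\
\hat\Delta_4&=\delta^{\ep_L-\ep_R}\Delta_4,& \hat\Delta_3&=\pm\delta^{\ep_R-\ep_L}\Delta_3 .
\end{aligned}
\end{equation}
For $E\in\sigma(H)\setminus\{E_0\}$ it also gives
\begin{equation}\label{eq:gamma}
\hat\gamma(E)=-\delta^{\ep_R-\ep_L}\gamma(E).
\end{equation}
So \emph{an RDT of type $j$ at $E_0$ lowers $d_j(E_0)$ by one, raises the entry of the opposite type at $E_0$ by one, and changes no other entry of the diagram.} A chain with $n_j$ steps of type $j$ changes $(\al,\be)$ by
\begin{equation}\label{eq:shift}
(n_1-n_2)(1,1)+(n_4-n_3)(1,-1).
\end{equation}
Consequently, two operators joined by a chain have the same parameters if and only if the total change in each $d_j$ is zero.

\section{Transformations of the spectral diagram}\label{sec:flips}

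\subsection{Classical operators}
For $\tau=1$, the connection formulas for the hypergeometric and Kummer equations give
\begin{equation}\label{eq:classical}
\Delta_1=\frac{2}{\Gamma(\rho_++\sqrt E)\,\Gamma(\rho_+-\sqrt E)}\ \ \text{(Jacobi)},\qquad
\Delta_1=\frac{\sqrt2}{\Gamma(\rho_+-E)}\ \ \text{(Laguerre)}.
\end{equation}
Changing the sign of $\be$ gives $\Delta_4$. The functions $\Delta_3,\Delta_2$ are obtained from $\Delta_1,\Delta_4$ by changing the sign of $\al$ in the Jacobi case. In the Laguerre case they are obtained, up to nowhere vanishing factors, from the symmetry $(x,E-\frac\al2)\mapsto(-x,\frac\al2-E)$. Therefore the classical diagram is $d_j=e_j$.

A classical operator has a seed $\omega_\phi$ of each type, except that $\ep=0$ is impossible at an endpoint with $b=0$. Its RDT is again classical. Hence any chain can be imitated by a chain of classical operators with the same sequence of types. It follows that every exceptional $H(\tau;\al,\be)$ is joined to $H(1;\al,\be)$.

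\begin{prop}\label{prop:nec}
The spectral diagram of an exceptional operator is an abstract diagram. In class D its connection ratios satisfy \eqref{eq:tail} for large $k$.
\end{prop}

\begin{proof}
Join $H(1;\al,\be)$ to $H$. Conditions (S1) and (S2) follow from \eqref{eq:Delta} and \eqref{eq:shift}. By \eqref{eq:ell},
\begin{equation}\label{eq:ordell}
d_4-d_1=\ord\ell_L\quad(\be\in\Nz),\qquad d_3-d_1=\ord\ell_R\quad(\al\in\Nz),
\end{equation}
which gives (S3).

For a classical operator in class D, the endpoint values of the Jacobi polynomials give $\gamma(E_k^+)=(-1)^k(k+\al)!/(k+\be)!$. Suppose $\al\ge\be$, the other case being symmetric. Then $e_3-e_4$ counts the points $(j+\frac{\be-\al+1}2)^2$ with $0\le j<\al-\be$. The square of the product in \eqref{eq:tail} is therefore
\[
\prod_j(k+\al-j)(k+\be+1+j)=\big((k+\al)!/(k+\be)!\big)^2,
\]
and \eqref{eq:tail} holds for all $k\ge0$.

Now apply an RDT at $E_0$ and consider an eigenvalue $E>E_0$ that lies above the support of $d_3-d_4$. Types 1 and 2 change the index $k$ of $E$ by one and leave the product unchanged. Types 3 and 4 leave $k$ unchanged and multiply the product by $(E-E_0)^{\ep_R-\ep_L}$. By \eqref{eq:gamma}, the validity of \eqref{eq:tail} at $E$ is preserved.
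\end{proof}

In particular $E_k^+\in\sigma(H)$ for all large $k$, and comparison of leading terms shows that the corresponding polynomial has degree $k+\deg\tau$. So exceptional operators do have eigenpolynomials of all but finitely many degrees.

\subsection{Flips}
The \emph{state} of $H$ at $E$ is the quadruple $(d_j(E))$, together with $\gamma(E)$ if we are in class D and $d_1(E)>0$. A state is \emph{allowed} if it satisfies (S1) and (S3) at $E$, the ratio being any non-zero number. Operators joined by a chain have the same allowed states.

\begin{lem}\label{lem:star}
For each $E$, the allowed states are the vertices of a graph that is a point, an edge or a star. The seeds of $H$ at $E$, up to scale, correspond bijectively to the edges at the state of $H$, and the RDT moves the state along the corresponding edge.
\end{lem}

\begin{proof}
We use Lemma~\ref{lem:seed} and the description of the eigenlines of $M$.

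(a) \emph{No endpoint has $b\in\Z$.} The two rows are disjoint, and $E$ occurs in them at most twice. There is exactly one seed of type $j$ when $d_j(E)>0$, and none otherwise. If $E$ occurs $n$ times in a row, the states form a path with $n$ edges. For $n=2$ its centre has both entries of that row equal to 1.

(b) \emph{Exactly one endpoint has $b\in\Z$.} By reflection we may assume $\be\in\Nz$. The rows coincide as sets and have no repetitions. The allowed values of $(d_1,d_4)$ on the row form the path
\[
(1,1)\ \text{---}\ (0,1)\ \text{---}\ (0,0).
\]
At $(1,1)$ and $(0,0)$ we have $\ell_L(E)\ne0$ by \eqref{eq:ordell}, so the only possible seed is $u_L$. It is a seed, of type 1 and 3 respectively, because $d_1=1$ and $d_3=1$ respectively. At $(0,1)$ we have $\ell_L(E)=0$, so the seeds are $u_R$ and $v_R$. Neither is a multiple of $u_L$, since $d_1=d_3=0$. Their types are 4 and 2. Off the row, $\ell_L$, $\Delta_1$ and $\Delta_3$ are non-zero and there are no seeds.

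(c) \emph{Class D.} The rows coincide as sets. Each point $E\neq0$ on them occurs twice in each row, and the allowed values of $(d_1,d_4)$ there are $(1,1)$, $(0,0)$, $(0,2)$ and $(0,1)$. By \eqref{eq:ordell}, in the first three cases one of $\ell_L(E),\ell_R(E)$ is non-zero. The only seed is then $u_L$, $u_L$ and $u_R$ respectively, of type 1, 3 and 4, and it leads to $(0,1)$.

At $(0,1)$ both $\ell_L(E)$ and $\ell_R(E)$ vanish. So every non-zero solution is a seed, and $u_L,u_R$ are independent. The seeds $u_L$ and $u_R$ lead to $(0,2)$ and $(0,0)$. The others are $\phi=u_L+cu_R$ with $c\ne0$. They have type 2 and lead to $(1,1)$. By Lemma~\ref{lem:laws}, $0=A\phi=\hat u_L-c\,\hat u_R$, so the new ratio is $c$. The graph is a star with centre $(0,1)$.

If $E=0$ lies on the rows, it occurs once in each. Its states are $(0,0)$ and $(0,1)$, with the single seeds $u_L$ and $u_R$, so the graph is an edge. Off the rows there are no seeds.
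\end{proof}

\section{Proofs of the classification theorems}\label{sec:class}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
The map is well defined by Proposition~\ref{prop:nec}.

Let $d$ be an abstract diagram. Start from $H(1;\al,\be)$. At each of the finitely many energies where $d\ne e$, walk along the graph of Lemma~\ref{lem:star} to a state with the entries prescribed by $d$. The resulting operator has diagram $d$, and its parameters are $(\al,\be)$ by (S2) and \eqref{eq:shift}.

In class D its ratios differ from a prescribed system at only finitely many eigenvalues, by \eqref{eq:tail}. At each of these, go to the centre of the star by an RDT of type 1, and return with the required ratio by an RDT of type 2. Such a pair does not change the diagram or the parameters. By \eqref{eq:gamma} it does not change the other ratios. This proves surjectivity.

Now let $H\neq H'$ have the same parameters and the same diagram. Take a shortest chain joining them, and an energy $E$ that occurs in it. Move all the RDTs at $E$ to the front. By minimality none of them undoes its predecessor, so they trace a non-empty path without backtracking in the graph at $E$. The two ends of the path have the same entries $d_j(E)$. By the proof of Lemma~\ref{lem:star}, we must be in class D, and the path consists of an RDT of type 1 followed by one of type 2 that changes $\gamma(E)$. The same is true at every energy in the chain, and the pairs at the other energies leave $\gamma(E)$ fixed. Hence $H$ and $H'$ have different ratios.
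\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wr}]
By \eqref{eq:shift}, we can choose a classical $H(1;a,b)$ joined to $H$ by shifting $\al+\be$ and $\al-\be$ by arbitrary even integers, provided that $a,b\notin\Zm$. We follow the cases of Lemma~\ref{lem:star}. Let $n$ be a large integer, and index the rows by the parameters of $H$.

In case (a), stars occur only for Jacobi operators with $\al+\be\in\Z$ or $\al-\be\in\Z$. Whenever $\al\pm\be\in\Z$, arrange that $a\pm b\in\{-1,0\}$. The classical state is then central in every star.

In case (b), take $(a,b)=(\al,\be+2n)$. The classical state is central at $E_k^+$ for $-\be-n\le k<n$, and agrees with that of $H$ elsewhere.

In case (c), take $a+b=\al+\be+2n$ and $a-b\in\{0,1\}$. The classical state is central at all points of the row with $0<E<E_n^+$. Both operators have $(d_1,d_4)=(1,1)$ at $E_k^+$ for $k\ge n$, and both satisfy \eqref{eq:tail} there.

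In each case, at most one RDT at each energy takes $H$ to an operator with the diagram of $H(1;a,b)$. This operator has parameters $(a,b)$, by \eqref{eq:shift}. In class D it also has the classical ratios, because RDTs below $E_n^+$ preserve \eqref{eq:tail} at all the remaining eigenvalues. By Theorem~\ref{thm:class} it equals $H(1;a,b)$. Reverse the chain and apply Crum's formula.
\end{proof}

\section{Proofs of the results on norms}\label{sec:index}

\subsection{The index formula}
Let $H$ be real and exceptional, and set
\[
U=\{f=\omega P/\tau:\ P\in\R[x],\ f\in Q_z\text{ at every complex zero }z\text{ of }\tau\}.
\]
This space contains the real polynomial eigenfunctions.

It follows from \eqref{eq:DG} that $HQ_z\subset Q_z$. Indeed, $-\partial^2+m(m+1)t^{-2}$ annihilates $t^{-m}$ and $t^{m+1}$, and preserves parity. Also, $\omega^{-1}H\omega$ has rational coefficients whose only finite poles are at the zeros of $\tau$. Since $m\le m(m+1)/2$, we conclude that $HU\subset U$.

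A product of two elements of $Q_z$ has no residue. At a finite endpoint, a product of two elements of $U$ is $t^{2b+1}$ times an even series, so it has no term $t^{-1}$. Therefore
\[
\langle f,g\rangle=\fp_Jfg\,d\theta
\]
is a well defined symmetric form on $U$. The finite part of $\partial G$ is zero if $G$ is meromorphic on $J$, has no constant term at the finite endpoints, and tends to zero at an infinite one. This applies to $G=\Wr(f,g)$, which is $t^{2b+2}$ times an even series at a finite endpoint. Hence $H$ is symmetric on $U$.

Let $\Omega=\omega\tau^2p^K$, with $K$ a large integer. Then $\Omega\,\R[x]\subset U$, and $f\Omega$ is integrable for every $f\in U$. For $f=\omega P/\tau\neq0$ we have $\langle f,\Omega P\tau\rangle>0$, so the form is non-degenerate. We shall use the standard fact that polynomials are dense in $L^2$ of any finite measure with an exponential moment.

\begin{lem}\label{lem:neg}
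The largest dimension of a negative definite subspace of $U$ is $\kappa(H)$.
\end{lem}

\begin{proof}
Let $S$ consist of the finite endpoints and the zeros of $\tau$ in $J$. List the pairs $(z_i,a_i)$, with $z_i\in S$, such that a term $t^{a_i}$ can occur at $z_i$ in an element of $U$ and is not square integrable. At a zero of $\tau$ these exponents are the negative numbers among $-m,-m+2,\dots$. At an endpoint they are the numbers $b+\frac12+2j<-\frac12$; equality cannot occur, as $b\notin\Zm$. There are $\kappa(H)$ pairs in all.

The elements of $U$ in which these terms are absent form a subspace of codimension at most $\kappa(H)$. On it the form is a convergent integral, hence positive definite. This gives the upper bound.

For the lower bound, fix a large $n$. By polynomial interpolation there are $f_i\in U$ with $f_i=t^{a_i}+O(t^n)$ at $z_i$, and $f_i=O(t^n)$ at the other points of $S$ and the other zeros of $\tau$. Let $\chi$ be the indicator of the complement of the $\varepsilon$-neighbourhoods of $S$, and put
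\[
G_{ij}(\varepsilon)=\langle f_i,f_j\rangle-\int_J\chi f_if_j\,d\theta .
\]
This is the finite part of the integral over those neighbourhoods. It equals $O(\varepsilon)$ if $z_i\ne z_j$. If $z_i=z_j$, it equals
\[
c\,\frac{\varepsilon^{a_i+a_j+1}}{a_i+a_j+1}+O(\varepsilon),
\]
with $c=1$ at an endpoint and $c=2$ at an interior point. Put $s_i=-a_i-\frac12>0$. As $\varepsilon\to0$, the matrix $(\varepsilon^{s_i+s_j}G_{ij})$ tends to a block diagonal matrix with blocks $-c/(s_i+s_j)$. The $s_i$ within a block are distinct, so these Cauchy blocks are negative definite. Fix $\varepsilon$ such that $G(\varepsilon)$ is negative definite.

The functions $\chi f_i/\Omega$ have polynomial growth. Approximate them by polynomials $R_i$ in $L^2$ of the measure $(\Omega^2+\sum_j|f_j\Omega|)\,d\theta$. Then
\[
\langle f_i-\Omega R_i,\ f_j-\Omega R_j\rangle\longrightarrow G_{ij}(\varepsilon).
\]
For a good enough approximation, the elements $f_i-\Omega R_i$ span a negative definite subspace of dimension $\kappa(H)$.
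\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:index}]
We have $\partial^2\log\tau=O(1/x)$ at infinity. Hence $\omega^{-1}H\omega$ does not raise the degree of a rational function, and it multiplies the leading coefficient in degree $k$ by $E_k^+$. The elements of $U$ of bounded degree thus form finite dimensional invariant subspaces, on which $H$ is triangular. It follows that $U$ is the direct sum of the generalized eigenspaces $U_E$, $E\in\sigma(H)$, and that $\dim U_E\le2$. By symmetry this sum is orthogonal, so each $U_E$ is non-degenerate.

Each $U_E$ contains just one eigenvector $\psi$ up to scale, since $\psi$ is a multiple of $u_L$. If $\dim U_E=1$, then $\nu(E)\ne0$, and $U_E$ contributes a negative square exactly when $\nu(E)<0$. If $\dim U_E=2$, then $\psi=(H-E)g$ for some $g\in U_E$, and $\nu(E)=\langle g,(H-E)\psi\rangle=0$. A non-degenerate plane with an isotropic vector contributes exactly one negative square. The formula now follows from Lemma~\ref{lem:neg}.

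If $H$ is regular, the form is positive definite. Then all $U_E$ are lines, and the polynomial eigenfunctions span $U$. They are complete because $U$ contains $\Omega\,\R[x]$, which is dense in $L^2(J,d\theta)$.
\end{proof}

\subsection{The signs of the norms}
Normalize $\nu(E)$ by taking $\psi=u_R$, and let a dot denote $d/dE$. For $y=u_L$ or $u_R$ we have $\partial\Wr(y,\dot y)=-y^2$, and $\Wr(y,\dot y)$ has no constant term at the endpoint where $y$ is normalized. At an eigenvalue,
\[
\dot\Delta_1=\gamma\Wr(\dot u_R,u_R)+\gamma^{-1}\Wr(u_L,\dot u_L).
\]
Expressing the two Wronskians as finite part integrals, we obtain
\begin{equation}\label{eq:norm}
\dot\Delta_1(E)=-\gamma(E)\,\nu(E).
\end{equation}
Together with \eqref{eq:Delta} and \eqref{eq:gamma}, this shows that an RDT between real operators at $E_0\neq E$ gives
\begin{equation}\label{eq:normlaw}
\hat\nu=(E-E_0)^{1-2\ep_R}\,\nu,\qquad \hat\gamma^2\hat\nu=(E-E_0)^{1-2\ep_L}\,\gamma^2\nu .
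\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:reg}]
The rows are real. Hence the complex conjugate of $H$ has the same diagram and the conjugate ratios, and the assertions about reality follow from Theorem~\ref{thm:class}.

Let $H$ be real. By \eqref{eq:classical} and \eqref{eq:Delta}, the real entire functions $\Delta_1$ and $\Delta_4$ have only real zeros and are positive near $E=-\infty$. By \eqref{eq:norm}, $\nu(E)=0$ exactly when $d_1(E)=2$. If $d_1(E)=1$, then
\[
\sgn\nu(E)=(-1)^{N_1(E)}\sgn\gamma(E).
\]
In class D we always have $d_1\le1$, so this proves the formula in (ii).

Suppose $\be\notin\Z$. At an eigenvalue, \eqref{eq:M} gives
\[
\Delta_4=\gamma^{-1}\Wr(u_L,v_L)=-\frac{2\sin\pi\be}{\pi\gamma}.
\]
Hence $\sgn\gamma=(-1)^{N_4+\lceil\be\rceil}$, which gives the formula in (i).

There remains the Laguerre case with $\be\in\Nz$. By Lemma~\ref{lem:laws} and \eqref{eq:ell}, an RDT multiplies $\ell_L$ by $(E-E_0)^{2\ep_L-1}$. By \eqref{eq:normlaw}, the number $\ell_L(E)\gamma(E)^2\nu(E)$ is unchanged by RDTs at energies other than $E$. For large $n$, the classical operator $H(1;\al-\be-2n,0)$ has $E$ as an eigenvalue, so it has the same state at $E$ as $H$. By Lemma~\ref{lem:star} and Theorem~\ref{thm:class}, it is joined to $H$ by a chain that avoids $E$. For this classical operator $\ell_L=1$ and $\nu>0$. Hence $\sgn\nu(E)=\sgn\ell_L(E)$ for $H$. By \eqref{eq:ordell}, the monic polynomial $\ell_L$ has $\be-N_4(E)+N_1(E)$ roots above $E$. This gives the formula in (i) again.

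By Theorem~\ref{thm:index}, all but finitely many norms are positive. So $H$ is regular if and only if its norms are non-zero and all have the same sign. This is the stated condition in (i), and the condition in (ii) follows in the same way. Finally, in class D, (S2) gives $N_1(E_k^+)=k$ for large $k$. The ratios \eqref{eq:tail} thus have the correct signs, and the finitely many remaining ratios can be chosen freely.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:duran}]
After multiplication by $\omega$, the entries of the Wronskian are seeds of $H(1;a,b)$. They have type 1 and energy $E_f^+$ for $f\in F_1$, and type 4 and energy $E_f^-$ for $f\in F_2$. They are multiples of $u_R$ and are pairwise non-proportional, so their energies are distinct. The chain produces $H(\tau;a+k_1+k_2,b+k_1-k_2)$, and iterating \eqref{eq:seed} shows that $\Omega_F$ is a constant multiple of $\tau$.

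Since $a+b\notin\Zm$, we have $e_1\le1$. So the eigenvalues of $H$ are the $E_n^+$ with $n\in\Nz\setminus F_1$, and none of them is the energy of a seed of type 4. The classical formal norm is the analytic continuation of the usual one, which has the sign of the quotient of gamma functions in the statement. By \eqref{eq:normlaw}, the whole expression is therefore non-zero and has the sign of $\nu(E_n^+)$ for $n\notin F_1$. It vanishes for $n\in F_1$. Now apply Theorem~\ref{thm:index}.
\end{proof}

\section{Arbitrary positive measures}\label{sec:measure}

We prove Theorem~\ref{thm:measure}. In this section $T=pD_x^2+qD_x+r$ denotes the given operator, and $w=|p|^{-1}\exp\int q/p$. Let $\cV$ be the span of the $P_n$. It is $T$-invariant and has finite codimension in the space of polynomials.

\smallskip
\emph{Step 1: the coefficients.} This argument with order sequences is adapted from \cite{GGM19}. At $z\in\C$ write
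\[
T(x-z)^k=s(k)(x-z)^{k-h}+\text{higher terms},
\]
where $s$ is a non-zero polynomial of degree at most 2. The orders of vanishing at $z$ of the elements of $\cV\otimes\C$ form a cofinite subset of $\Nz$ that contains 0. If $h\ge1$, invariance forces the least order in each residue class modulo $h$ to be a root of $s$. Hence $h\le2$, and $p$ is a polynomial.

If $p(z)\ne0$, the roots of $s$ are $0$ and $2m+1$ for some $m\in\Nz$, so $w$ behaves like $|x-z|^{-2m}$. If $m=0$, then $q$ is holomorphic at $z$. So is $r$, since some $P_n(z)\ne0$. Thus $w$ is not integrable on either side of a real singular point at which $p\neq0$.

Comparing leading terms in $TP_n=\lambda_nP_n$ gives $\deg p\le2$, $\deg q\le1$ and $\deg r\le0$. For large $n$, the eigenvalue $\lambda_n$ is a polynomial in $n$. It is not constant, because eigenspaces have dimension at most 2. So $\deg p=2$ or $\deg q=1$.

\smallskip
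\emph{Step 2: a Pearson equation.} Finitely many of the $P_n$ have no common zero, so $\mu$ is finite, and it follows that all its moments are finite. Let $R$ be the square of a common denominator of $q$ and $r$. On $R\,\R[x]$ consider the skew form
\[
B(f,g)=\int(gTf-fTg)\,d\mu=-\int(pY'+qY)\,d\mu,\qquad Y=fg'-f'g .
\]
It vanishes when both arguments lie in $\cV$, so its radical has finite codimension. Take independent elements $Rf_1,Rf_2$ of the radical. Subtracting the relations $B(Rf_1,Rf_2h)=0$ and $B(Rf_2,Rf_1h)=0$ gives
\begin{equation}\label{eq:pearson}
\int\big(p(Sh)'+qSh\big)\,d\mu=0\quad\text{for all }h\in\R[x],\qquad S=R^2(f_1f_2'-f_1'f_2)\neq0 .
\end{equation}

With $h=x^n$ this is a recurrence of fixed length for the moments $\mu_n$, whose coefficients are $O(n)$. If $\deg p=2$, the top coefficient grows like $n$. Then $|\mu_n|\le C^{n+1}$, and $\mu$ has compact support. Otherwise the top coefficient is a non-zero constant, and $|\mu_n|\le C^{n+1}n!$. In both cases $\mu$ has an exponential moment.

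The Fourier transform of the distribution $Sq\mu-S(p\mu)'$ is therefore holomorphic in a strip. By \eqref{eq:pearson} it vanishes to infinite order at 0, so this distribution is zero. Let $Z$ be the set of real zeros of $pS$. On each component of $\R\setminus Z$ we conclude that $\mu$ is a constant multiple of $w\,dx$.

\smallskip
\emph{Step 3: no jumps and no atoms.} Let $z\in Z$ be an ordinary point of $T$, so that $p(z)\neq0$ and $q,r$ are holomorphic at $z$. We claim that $\cV$ contains an element with any prescribed 2-jet at $z$ that vanishes to any given order on $Z\setminus\{z\}$. Otherwise $\cV$ is annihilated by a linear combination $\Lambda$ of derivatives at points of $Z$ with a non-zero component at $z$. Extend $\Lambda$ to rational functions by means of Laurent coefficients. The functionals $\Lambda\circ T^j$, $j\ge0$, then annihilate $\cV$, and their components at $z$ have strictly increasing orders. They are linearly independent, which contradicts the finite codimension of $\cV$.

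For two such elements $f,g$ that vanish to high order on $Z\setminus\{z\}$, integration by parts gives
\[
0=\int(gTf-fTg)\,d\mu=\mu(\{z\})\,(gTf-fTg)(z)+c\,p(z)\,Y(z),
\]
where $c$ is the jump of the density of $\mu$ at $z$. The jets $1$ and $(x-z)^2$ show that $\mu(\{z\})=0$. The jets $1$ and $x-z$ then show that $c=0$.

By Step 1, the density of $\mu$ is therefore carried by intervals without singular points, whose ends are zeros of $p$ or infinite. There is at least one such interval, since $L^2(\mu)$ is infinite dimensional. If $\deg p=2$, the support is compact, so it is the interval between two distinct real zeros of $p$. If $\deg p=1$, the exponential factor in $w$ allows only one half-line. If $\deg p=0$, it is $\R$. Call this interval $J$.

Near the ends of $J$ the function $w$ is monotone and has finite moments, so the boundary terms in Green's formula vanish. Hence the $P_n$ of large degree are mutually orthogonal for $w\,dx$ on $J$. They are then also mutually orthogonal for the atomic part of $\mu$, which has finite support. So only finitely many $P_n$ are non-zero at an atom. By completeness, the indicator of an atom would agree $\mu$-almost everywhere with a polynomial. That polynomial would vanish on $J$ but not at the atom, which is impossible. Thus $\mu$ is a multiple of $w\,dx$ on $J$.

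\smallskip
\emph{Step 4: identification.} If $\deg p=0$, then $T$ is an exceptional Hermite operator without real singularities, and this is the known case \cite{GGM19,Ob,GGM14}. Otherwise, after an affine change of $x$ and a rescaling and shift of $T$, Theorem~\ref{thm:boch} shows that the functions
\[
\psi_n=(w\sqrt{|p|})^{1/2}P_n
\]
are seeds of an exceptional Jacobi or Laguerre operator $H(\tau;\al,\be)$ on $J$. Here $\tau$ is real, and it has no zeros in $J$ because $T$ has no singular points there.

At a finite endpoint $z$, formula \eqref{eq:seed} shows that $w$ behaves like $|x-z|^b$, and $b>-1$ by integrability. Some $P_n$ is non-zero at $z$, so $b+\frac12$ is an exponent of $H$. We may thus choose the sign of $\be$, or of $\al$, so that it equals $b$. At an infinite endpoint, square integrability forces the factor $e^{-x/2}$. Hence $H$ is regular, and every $\psi_n$ is a polynomial eigenfunction of $H$. The $\psi_n$ are complete, so there are no others. The theorem follows, with $g$ a constant multiple of $\tau(w\sqrt{|p|})^{1/2}/\omega$. \qed

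\end{document}
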